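\documentclass[11pt, leqno]{article}
\usepackage{a4, indentfirst, amsmath, amssymb}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}

\def\R{\mathbb{R}}
\def\oO{\overline{\Omega}}
\def\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\begin{center}
{\LARGE Continuous differentiability of the inverse $p$-Laplacian\\[0.3em] and the structure of positive solutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine where the solution operator $h\mapsto u$ of the Dirichlet problem $-\Delta_p u=h$ is continuously differentiable, for $p>2$ and a smooth bounded domain of any dimension. It is of class $C^1$ near a continuous function $h$ if and only if $h$ and $\nabla u$ have no common zero. The main step is to show that $|\nabla u|^{p-2}$ is then a Muckenhoupt weight, uniformly under bounded perturbations of $h$. Here we use a recent Liouville theorem of Lee and Oh. As consequences we obtain, without any symmetry, the implicit function theorem and the Leray--Schauder index formula for nonvariational systems, smooth bifurcation curves at the principal eigenvalue, and a generic count of positive solutions.
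\end{abstract}

\section{Introduction}

The subject of this paper is the Dirichlet problem
\begin{equation}\label{P}
\left\{
\begin{array}{ll}
-\Delta_p u = f(x,u), & x\in \Omega,\\
\ \ u = 0, & x\in \partial \Omega,
\end{array} \right.
\end{equation}
in a smooth bounded domain $\Omega\subset\R^N$, $N\geq 2$. Throughout, $p>2$ and $\Delta_p u=\dv a(\nabla u)$ with $a(\xi):=|\xi|^{p-2}\xi$. Solutions are understood in the weak sense in $W^{1,p}_0(\Omega)$. For $h\in L^\infty(\Omega)$ let $K(h)\in C^1(\oO)$ be the solution of $-\Delta_p u=h$ vanishing on $\partial\Omega$. Then (\ref{P}) becomes the equation $u=K(f(\cdot,u))$ in the space $X:=C(\oO)$.

Since $K$ is compact, this equation can be studied by topological methods. Del Pino and Man\'asevich \cite{dPM} found a continuum of solutions bifurcating from the principal eigenvalue. \'Cwiszewski and Maciejewski \cite{CM} constructed a degree in cones which needs no variational structure. They used it to find a nontrivial nonnegative solution whenever $f(x,s)/s^{p-1}$ crosses the principal eigenvalue as $s$ runs from $0$ to $\infty$, even if $f$ changes sign. Such arguments do not tell whether a solution is isolated, what its index is, or whether a continuum is a curve. For $p=2$ these questions are answered by the implicit function theorem, the Leray--Schauder formula and the Sard--Smale theorem. To apply these tools for $p>2$ one has to know where $K$ is of class $C^1$.

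On an interval, Binding and Rynne \cite{BR} proved that $K$ is $C^1$ near every continuous $h$ which does not vanish at the critical points of $K(h)$. Radial versions are due to Garc\'ia-Meli\'an and Sabina de Lis \cite{GS} and to Genoud \cite{Genoud}. Solution curves were obtained in this way in \cite{GS, Genoud, Rynne}. These proofs rest on an explicit integral formula for $K$. In general domains the formally linearized equation
\begin{equation}\label{lin}
-\dv\big(Da(\nabla u)\nabla z\big)=g \ \mbox{ in } \Omega, \qquad z=0 \ \mbox{ on }\partial\Omega,
\end{equation}
was studied by Tak\'a\v{c} \cite{Takac}, Damascelli and Sciunzi \cite{DS}, and Cingolani, Degiovanni and Sciunzi \cite{CDS}, among others. We know of no result there on the continuous differentiability of $K$. The difficulty is that (\ref{lin}) degenerates like $|\nabla u|^{p-2}$, on a set whose shape is unknown and changes with $h$. For general weights, smooth functions need not be dense in the energy space \cite{Zhikov}. Thus it is not even clear that (\ref{lin}) has only one solution in
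$$
H_u:=\Big\{z\in W^{1,1}_0(\Omega)\ \Big|\ \int_\Omega |\nabla u|^{p-2}|\nabla z|^2<\infty\Big\}.
$$

We show that the one-dimensional condition is sufficient in every dimension, and that it is also necessary. Call a function $u\in C^1(\oO)$ with $\Delta_pu\in X$ {\em regular} if
$$
|\nabla u(x)|+|\Delta_p u(x)|>0 \ \ \mbox{ for all } x\in\oO .
$$

\begin{Th}\label{main}
For $h\in X$ and $u=K(h)$ the following are equivalent:
\begin{itemize}
\item[{\em (i)}] $u$ is regular;
\item[{\em (ii)}] $K:L^\infty(\Omega)\to X$ is continuously Fr\'echet differentiable in a neighborhood of $h$;
\item[{\em (iii)}] $K:X\to L^1(\Omega)$ is Lipschitz continuous in a neighborhood of $h$.
\end{itemize}
If they hold, then $|\nabla u|^{p-2}$ is the restriction to $\Omega$ of a Muckenhoupt $A_2$ weight, $C_c^\infty(\Omega)$ is dense in $H_u$, the operator $K'(h)$ is compact, and $K'(h)g$ is the only distributional solution of {\em (\ref{lin})} in $H_u$.
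\end{Th}
By Hopf's lemma, (i) holds whenever $h>0$ in $\Omega$. It is an open condition and allows $h$ to change sign. Nothing is assumed about the critical set of $u$, and $h$ is merely continuous.

The first consequence is a linearization principle for systems
\begin{equation}\label{sys}
-\Delta_{p_i}u_i=f_i(x,u,\lambda) \ \mbox{ in }\Omega,\qquad u_i=0 \ \mbox{ on }\partial\Omega,\qquad i=1,\dots,k .
\end{equation}
Here $p_i>2$, and the functions $f_i(x,s,\lambda)$ are continuous on $\oO\times\R^k\times\R$ together with their first derivatives in $s$ and $\lambda$. We write $a_i$ and $K_i$ for $a$ and $K$ with $p=p_i$. A solution $u$ with regular components is {\em nondegenerate} if the system
$$
-\dv\big(Da_i(\nabla u_i)\nabla z_i\big)=\sum_{j=1}^k\partial_{s_j}f_i(x,u,\lambda)\,z_j,\qquad z_i\in H_{u_i}\cap X,
$$
has only the zero solution.

\begin{Th}\label{systems}
Let $u$ be a solution of {\em (\ref{sys})} for $\lambda=\lambda_0$ with regular components. Then $T(v,\lambda):=\big(K_i(f_i(\cdot,v,\lambda))\big)_{i=1}^k$ is of class $C^1$ near $(u,\lambda_0)$ in $X^k\times\R$. If $u$ is nondegenerate, then the solutions of {\em (\ref{sys})} near $(u,\lambda_0)$ form a $C^1$ curve $\lambda\mapsto u(\lambda)$. Moreover, the Leray--Schauder index of $u$ is $(-1)^\nu$, where $\nu$ is the sum of the algebraic multiplicities of the eigenvalues of $D_vT(u,\lambda_0)$ in $(1,\infty)$.
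\end{Th}

The second consequence concerns nonlinearities of the type considered in \cite{CM}. Let $f(x,s)=\rho(x,s)s^{p-1}$ for $s\geq0$, where
\begin{align}
&\rho \mbox{ is continuous on } \oO\times[0,\infty]; \label{f1}\\
&s\,\partial_s\rho \mbox{ is continuous on } \oO\times(0,\infty) \mbox{ and tends uniformly to $0$ as $s\to0$ and as $s\to\infty$.} \label{f2}
\end{align}
Put $\rho_0:=\rho(\cdot,0)$ and $\rho_\infty:=\rho(\cdot,\infty)$. For $m\in X$ consider the problem
\begin{equation}\label{Pm}
-\Delta_pu=m(x)u^{p-1}+f(x,u),\quad u>0 \ \mbox{ in }\Omega,\qquad u=0\ \mbox{ on }\partial\Omega .
\end{equation}
For $V\in L^\infty(\Omega)$ let $\mu(V)$ be the principal eigenvalue of $-\Delta_p\varphi-V\varphi^{p-1}=\mu\varphi^{p-1}$, and let $\varphi_V$ be its positive eigenfunction with $\int_\Omega\varphi_V=1$ (see Remark \ref{eigen}).

\begin{Th}\label{positive}
Assume {\em (\ref{f1})} and {\em (\ref{f2})}.

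{\em (i)} Let $\varphi_{\rho_0}$ be regular, as it is when $\rho_0$ is constant. Then for every small $t>0$ there is exactly one pair $(\lambda(t),u(t))\in\R\times X$ such that $u(t)$ solves {\em (\ref{Pm})} with $m\equiv\lambda(t)$ and $\int_\Omega u(t)=t$. This pair is a $C^1$ function of $t$, and $(\lambda(t),u(t)/t)\to(\mu(\rho_0),\varphi_{\rho_0})$ as $t\to0$. The same holds for large $t$ and $t\to\infty$, with $\rho_\infty$ in place of $\rho_0$.

{\em (ii)} There is a residual set of $m\in X$ with the following properties. Every regular solution of {\em (\ref{Pm})} is nondegenerate. If all solutions are regular, as they are when $m+\rho>0$, then their number is finite, and it is odd if and only if $\mu(m+\rho_0)\,\mu(m+\rho_\infty)<0$.
\end{Th}
Part (i) is a bifurcation theorem of Crandall--Rabinowitz type \cite{CR} in an arbitrary smooth domain. The last inequality in (ii) holds for small $m$ under the crossing condition of \cite[Theorem 1.1]{CM}. So for positive $\rho$ that existence theorem becomes, generically, a parity statement. We do not know whether all solutions are generically regular when $m+\rho$ changes sign. The case $1<p<2$ is not treated.

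Apart from classical results, the proofs use one recent theorem: an entire $p$-harmonic function growing at most like $|x|^{p/(p-1)}$ is affine. It was proved in the preprint \cite{LO} of Lee and Oh, with computer assistance, as part of their solution of the $C^{p'}$ conjecture. Proofs without computer assistance are available for $N=2$ (see \cite{ATU}) and for $N=3,4$ \cite{Lee}.

Section 2 deals with a class of degenerate linear operators whose inverses depend continuously on the coefficients. In Section 3 we show that the operators generated by pairs of solutions close to a regular one belong to this class. This is the core of the paper. Section 4 contains the proofs of the three theorems.

\medskip
\noindent {\bf Notation}

$B(x,r)$ is the open ball in $\R^N$ and $B_r:=B(0,r)$. We write $|E|$ for the Lebesgue measure of $E$, $\|\cdot\|_q$ for the norm of $L^q$, $s_+:=\max\{s,0\}$ and $p':=p/(p-1)$. For a $C^1$ function $u$ we put
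$$
\sigma_u:=|\nabla u|^{p-1}.
$$
A weight $w$ on $\R^N$ belongs to $A_2$ if the product of the means of $w$ and $1/w$ over a ball is bounded independently of the ball. Constants denoted by $C$ may change from line to line.

\section{Dirichlet problems for linear operators with degenerate weights}

Fix numbers $0<\alpha<\beta<1$ and $M\geq1$. A continuous field $A$ of symmetric $N\times N$ matrices on $\oO$ will be called {\em admissible} if there is a $1$-Lipschitz function $\delta:\R^N\to[0,\infty)$ such that
\begin{itemize}
\item[$({\cal A}_1)$] $\displaystyle\int_{B(x,r)}\delta^{-\beta}\leq M r^{N-\beta}$ for all $x\in\R^N$ and $r>0$;
\item[$({\cal A}_2)$] $M^{-1}\delta(x)^\alpha|\zeta|^2\leq A(x)\zeta\cdot\zeta\leq M\delta(x)^\alpha|\zeta|^2$ for all $x\in\oO$ and $\zeta\in\R^N$.
\end{itemize}
In this section constants depend only on $\Omega$, $\alpha$, $\beta$ and $M$. We put $w:=\delta^\alpha$ and
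$$
H_A:=\Big\{z\in W^{1,1}_0(\Omega)\ \Big|\ \int_\Omega A\nabla z\cdot\nabla z<\infty\Big\}.
$$

\begin{Th}\label{linear}
Let $A$ be admissible.
\begin{itemize}
\item[{\em (i)}] For $g\in L^\infty(\Omega)$ the equation $-\dv(A\nabla z)=g$ has exactly one distributional solution $z=G_Ag$ in $H_A$.
\item[{\em (ii)}] There are $\gamma\in(0,1)$ and $C$ such that $\|G_Ag\|_{C^{0,\gamma}(\oO)}\leq C\|g\|_\infty$.
\item[{\em (iii)}] Let $A_n$ be admissible and $A_n\to A$ uniformly. If $g_n\to g$ weakly$^*$ in $L^\infty(\Omega)$, then $G_{A_n}g_n\to G_Ag$ in $X$. Moreover, $G_{A_n}\to G_A$ in the norm of operators from $L^\infty(\Omega)$ to $X$.
\end{itemize}
\end{Th}

For a bounded open set $D$, let $H_0(D)$ be the completion of $C_c^\infty(D)$ in the norm $(\int w|\nabla z|^2)^{1/2}$. As $1/w$ is locally integrable, $H_0(D)\subset W^{1,1}_0(D)$. Its elements are extended by zero. In the next lemma, part (ii) follows an argument of \cite{DS}, and part (iii) is a familiar property of $A_2$ weights (cf.\ \cite{Kil}).

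\begin{Lem}\label{spaces}
{\em (i)} $w\in A_2$, with constant at most $C$.

{\em (ii)} Let $q:=4N/(2N-1)$. If $D$ lies in a ball of radius $r$, then $\|z\|_q^2\leq Cr^{3/2-\alpha}\int w|\nabla z|^2$ for all $z\in H_0(D)$.

{\em (iii)} $H_A=H_0(\Omega)$.
\end{Lem}
{\bf Proof:} (i) Let $B$ be a ball of radius $r$ and $\delta_0:=\inf_B\delta$. By $({\cal A}_1)$ and H\"older's inequality,
\begin{equation}\label{winv}
\int_Bw^{-1}\leq Cr^{N-\alpha}.
\end{equation}
Hence the mean of $1/w$ over $B$ is at most $C\max\{\delta_0,r\}^{-\alpha}$. On the other hand, $w\leq(\delta_0+2r)^\alpha$ on $B$.

(ii) Let $z\in C_c^\infty(D)$ and $x\in D$. Then $|z(x)|\leq C\int_D|\nabla z(y)||x-y|^{1-N}dy$. Summing (\ref{winv}) over dyadic annuli gives $\int_Dw(y)^{-1}|x-y|^{1-N}dy\leq Cr^{1-\alpha}$. So, by the Schwarz inequality,
$$
z(x)^2\leq Cr^{1-\alpha}\int_D w(y)|\nabla z(y)|^2|x-y|^{1-N}dy .
$$
The norm of $|x|^{1-N}$ in $L^{q/2}(B_{2r})$ equals $Cr^{1/2}$, and Young's inequality for convolutions gives the claim.

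(iii) Let $z\in H_A$ and let $Z$ be the Hardy--Littlewood maximal function of $|\nabla z|$. By (i) and Muckenhoupt's theorem \cite{Muck}, $\int wZ^2<\infty$. The potential estimate used in (ii) holds a.e.\ for $z$ and gives $|z|\leq CZ$, so $\int wz^2<\infty$. By a partition of unity we may therefore suppose that $z$ is supported either in a compact subset of $\Omega$ or in a small neighborhood of a boundary point. Choose $\eta\in C_c^\infty(\R^N)$ with $\int\eta=1$, supported in the second case close to the inner unit normal at that point. Put $\eta_\eps:=\eps^{-N}\eta(\cdot/\eps)$. Then $z*\eta_\eps\in C_c^\infty(\Omega)$ for small $\eps$. The gradients of these functions are bounded by a multiple of $Z$ and converge a.e.\ to $\nabla z$. By dominated convergence, $z\in H_0(\Omega)$. The opposite inclusion is clear. \hfill $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{linear}:} (i) follows from Lemma \ref{spaces} (ii), (iii) and the Lax--Milgram theorem.

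(ii) Let $\|g\|_\infty\leq1$. Suppose first that $D\subset\Omega$ is an open set lying in a ball of radius $r$, and that $y\in H_0(D)$ solves $-\dv(A\nabla y)=g$ in $D$. We claim that
\begin{equation}\label{sup}
\|y\|_\infty\leq Cr^{2-\alpha}.
\end{equation}
For $t\geq0$ put $j(t):=\|(y-t)_+\|_1$, so that $-j'(t)=|\{y>t\}|$ a.e. Test the equation with $(y-t)_+$ and use Lemma \ref{spaces} (ii). This gives $\|(y-t)_+\|_q^2\leq Cr^{3/2-\alpha}j(t)$, and then H\"older's inequality gives
$$
j(t)\leq Cr^{3/2-\alpha}|\{y>t\}|^{1+\frac1{2N}} .
$$
Integrating this differential inequality, we see that $j(t)=0$ for $t\geq Cr^{3/2-\alpha}|D|^{1/(2N)}$. The same applies to $-y$, which proves (\ref{sup}). In particular $z:=G_Ag$ satisfies $\|z\|_\infty\leq C$.

We now use the regularity theory of Fabes, Kenig and Serapioni for $A_2$ weights (\cite[Sections 2.3, 2.4]{FKS}, see also \cite[Chapter 6]{HKM}). It provides $\vartheta\in(0,1)$ with the following property. Suppose that $B(x,r)\subset\Omega$ or $x\in\partial\Omega$. If a bounded $v\in H_0(\Omega)$ solves $\dv(A\nabla v)=0$ in $\Omega\cap B(x,r)$, then
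$$
\osc_{B(x,r/8)}v\leq\vartheta\osc_{B(x,r)}v .
$$
The boundary case requires that the complement of $\Omega$ carry a fixed fraction of the $w$-measure of each ball centered on $\partial\Omega$. This holds because $\partial\Omega$ is smooth and $w$ is doubling. Take $D=\Omega\cap B(x,r)$, $y$ as above and $v=z-y$. By (\ref{sup}),
$$
\osc_{B(x,r/8)}z\leq\vartheta\osc_{B(x,r)}z+Cr^{2-\alpha}.
$$
Iteration gives $\osc_{B(x,r)}z\leq Cr^\gamma$ for $x\in\partial\Omega$ and some $\gamma\in(0,1)$. The same bound follows for $x\in\Omega$ and $r\geq d:=\dist(x,\partial\Omega)$. For $r<d$, iteration gives $\osc_{B(x,r)}z\leq C(r/d)^\gamma(\osc_{B(x,d)}z+d^{2-\alpha})\leq Cr^\gamma$.

(iii) Put $z_n:=G_{A_n}g_n$. By (ii), it suffices to identify the limit $z$ of a uniformly convergent subsequence. We have $\int A_n\nabla z_n\cdot\nabla z_n=\int g_nz_n$, and these numbers are bounded. By $({\cal A}_1)$, $({\cal A}_2)$ and H\"older's inequality, $(\nabla z_n)$ is bounded in $L^l$, where $l:=2\beta/(\alpha+\beta)>1$. Thus $z_n\to z$ weakly in $W^{1,l}_0(\Omega)$, and $-\dv(A\nabla z)=g$ in the sense of distributions. The fields $A_n^{1/2}\nabla z_n$ are bounded in $L^2$ and converge weakly in $L^l$ to $A^{1/2}\nabla z$. So $z\in H_A$, and $z=G_Ag$ by (i).

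If $G_{A_n}$ did not converge in norm, then along a subsequence there would be weakly$^*$ convergent $g_n$ for which $\|G_{A_n}g_n-G_Ag_n\|_\infty$ stays away from zero. By what we have just shown, both terms have the same limit, a contradiction. \hfill $\square$

\section{Muckenhoupt setting for $p$-Laplacian}

From now on $\alpha:=(p-2)/(p-1)$, so that $|\nabla u|^{p-2}=\sigma_u^\alpha$, and $\beta\in(\alpha,1)$ is fixed. For $u,v\in C^1(\oO)$ put
$$
A[u,v]:=\int_0^1Da\big((1-t)\nabla u+t\nabla v\big)\,dt .
$$
The matrix $Da(\xi)$ is symmetric and continuous in $\xi$, and its eigenvalues lie between $|\xi|^{p-2}$ and $(p-1)|\xi|^{p-2}$. Hence
\begin{gather}
a(\nabla v)-a(\nabla u)=A[u,v]\,\nabla(v-u), \label{mean}\\
2^{-p}\max\{\sigma_u,\sigma_v\}^\alpha I\leq A[u,v]\leq(p-1)\max\{\sigma_u,\sigma_v\}^\alpha I. \label{ell}
\end{gather}
Our aim is to verify the assumptions of Section 2 for these fields.

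\begin{Prop}\label{adm}
Let $h_0\in X$ and let $K(h_0)$ be regular. There are a neighborhood $U$ of $h_0$ in $L^\infty(\Omega)$ and a number $M$ such that $A[K(h_1),K(h_2)]$ is admissible, with this $M$, for all $h_1,h_2\in U$.
\end{Prop}

\begin{Rem}\label{known}{\em
We shall use the following two results.

(a) (Tolksdorf \cite{Tolk}, Lieberman \cite{Lieb}.) $K$ maps bounded subsets of $L^\infty(\Omega)$ into bounded subsets of $C^{1,\gamma}(\oO)$ for some $\gamma>0$. In particular, $K:L^\infty(\Omega)\to C^1(\oO)$ is continuous and compact. The estimate is local. If $v$ and $\Delta_pv$ are bounded in $D\cap B_{2R}$, where $D$ is a smooth domain, and $v$ is constant on $\partial D\cap B_{2R}$, then the norm of $v$ in $C^{1,\gamma}(\overline D\cap B_R)$ is controlled by these bounds, $N$, $p$, $R$ and the $C^2$ character of $\partial D$.

(b) (Lee and Oh \cite[Corollary 1.4]{LO}.) If $p>2$, $\Delta_pv=0$ in $\R^N$ and $|v(x)|\leq C(1+|x|)^{p'}$, then $v$ is affine.}
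\end{Rem}

We first bound $\sigma_u$ from above. The blow-up argument is of the kind used in \cite{LO} for interior estimates. We need it up to the boundary.

\begin{Lem}\label{blowup}
Let $u_n=K(h_n)$, $x_n\in\oO$, $r_n\to0^+$ and $S_n>0$. Assume that
$$
\sigma_{u_n}(x)\leq CS_n\Big(1+\frac{|x-x_n|}{r_n}\Big) \mbox{ on }\oO,\qquad \frac{r_n}{S_n}\|h_n\|_{L^\infty(\Omega\cap B(x_n,Rr_n))}\to0 \ \mbox{ for each } R>0 .
$$
Then the oscillation of $\sigma_{u_n}$ over $\oO\cap\overline{B(x_n,r_n)}$ is $o(S_n)$.
\end{Lem}
{\bf Proof:} It is enough to show that every subsequence has a further subsequence with this property. On the closure of $\Omega_n:=(\Omega-x_n)/r_n$ define
$$
v_n(y):=\frac{u_n(x_n+r_ny)-u_n(x_n)}{r_nS_n^{1/(p-1)}} .
$$
Then $\sigma_{v_n}(y)=\sigma_{u_n}(x_n+r_ny)/S_n\leq C(1+|y|)$, and $\Delta_pv_n\to0$ uniformly on bounded sets. Any two points of $\oO$ are joined in $\oO$ by a path of length comparable to their distance. Therefore $|v_n(y)|\leq C(1+|y|)^{p'}$. Also, $v_n$ is constant on $\partial\Omega_n$.

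Along a subsequence, $\Omega_n$ converges to $\R^N$ or to a half-space. By Remark \ref{known} (a), we may assume that $v_n$ and $\nabla v_n$ converge uniformly on bounded sets, up to the boundary. The limit $v$ is $p$-harmonic. In the case of a half-space, $v$ equals a constant $c$ on the boundary, and the odd reflection of $v-c$ is $C^1$ and $p$-harmonic in $\R^N$. In both cases $v$ is affine by Remark \ref{known} (b). So $\sigma_v$ is constant, which gives the assertion. \hfill $\square$

\begin{Lem}\label{upper}
{\em (i)} For each $R>0$ there is $L\geq2$ such that, whenever $u=K(h)$ and $\|h\|_\infty\leq R$,
\begin{equation}\label{qlip}
\sigma_u(y)\leq2\sigma_u(x)+L|x-y|\ \ \mbox{ for all }x,y\in\oO .
\end{equation}

{\em (ii)} If $h\in X$, $u=K(h)$ and $h(x_0)=\sigma_u(x_0)=0$ at some $x_0\in\oO$, then $\sigma_u(x)=o(|x-x_0|)$ as $x\to x_0$.
\end{Lem}
{\bf Proof:} (i) Otherwise there are $u_n=K(h_n)$ with $\|h_n\|_\infty\leq R$ and numbers $\eps_n>0$ such that
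$$
L_n:=\max_{x,y\in\oO}\frac{\sigma_{u_n}(y)-2\sigma_{u_n}(x)}{|x-y|+\eps_n}\to\infty .
$$
Let the maximum be attained at $(x_n,y_n)$. Put $r_n:=|x_n-y_n|+\eps_n$ and
$$
S_n:=\sigma_{u_n}(y_n)=2\sigma_{u_n}(x_n)+L_nr_n .
$$
Then $r_n/S_n\leq1/L_n\to0$. Since $(S_n)$ is bounded, $r_n\to0$. By the definition of $L_n$,
$$
\sigma_{u_n}(x)\leq2\sigma_{u_n}(x_n)+L_n(|x-x_n|+\eps_n)\leq S_n\big(1+|x-x_n|/r_n\big).
$$
Thus Lemma \ref{blowup} applies. This is impossible, because $\sigma_{u_n}(y_n)-\sigma_{u_n}(x_n)\geq S_n/2$.

(ii) By (i), Lemma \ref{blowup} applies with $u_n=u$, $x_n=x_0$ and $S_n=r_n$, for any $r_n\to0^+$. \hfill $\square$

\medskip
Next we show that $\sigma_u$ is rarely small. For a constant right-hand side this is a local form of results of Damascelli and Sciunzi \cite{DS} and Lou \cite{Lou}.

\begin{Lem}\label{const}
Let $v\in C^1(B_4)$ satisfy $-\Delta_pv=c$ and $\sigma_v\leq S$ in $B_4$, where $c$ is a constant and $|c|\geq\kappa>0$. Then $|B_2\cap\{\sigma_v\leq t\}|\leq Ct$ for all $t>0$, where $C$ depends only on $N$, $p$, $\kappa$ and $S$.
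\end{Lem}
{\bf Proof:} Fix $\zeta\in C_c^\infty(B_3)$ with $0\leq\zeta\leq1$ and $\zeta=1$ on $B_2$. Let $e$ be a coordinate vector and $0<\eps<1$. Put $y:=(v(\cdot+\eps e)-v)/\eps$ and $A:=A[v,v(\cdot+\eps e)]$. In $B_3$ we have $|y|\leq C$, $0\leq A\leq CI$ and, by (\ref{mean}), $\dv(A\nabla y)=0$. Testing with $y\zeta^2$ gives
$$
\int\zeta^2|A\nabla y|^2\leq C\int\zeta^2A\nabla y\cdot\nabla y\leq C\int y^2A\nabla\zeta\cdot\nabla\zeta\leq C .
$$
Since $A\nabla y$ is a difference quotient of $a(\nabla v)$, we get $a(\nabla v)\in W^{1,2}(B_2)$. The derivatives of this field vanish a.e.\ on its zero set, while its divergence is $-c\neq0$. Hence $\nabla v\neq0$ a.e.\ in $B_2$.

Now let $k>0$ and test with $\max\{-k,\min\{y,k\}\}\zeta^2$. This gives
$$
\int_{\{|y|<k\}}\zeta^2A\nabla y\cdot\nabla y\leq2k\int\zeta|A\nabla y||\nabla\zeta|\leq Ck .
$$
The function $v$ is smooth in the open set $E:=B_2\cap\{0<|\nabla v|<k\}$. Let $\eps\to0$, use Fatou's lemma and sum over $e$. We obtain $\int_E|\nabla v|^{p-2}|D^2v|^2\leq Ck$. In $E$ the equation gives $\kappa\leq C|\nabla v|^{p-2}|D^2v|$, so the integrand is at least $k^{2-p}/C$. Therefore $|E|\leq Ck^{p-1}$. Take $k^{p-1}=2t$. \hfill $\square$

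\medskip
This proof differentiates the equation, which cannot be done after a bounded perturbation of the right-hand side. Instead we turn the estimate into a covering property. At a single scale this property is stable under perturbation, and (\ref{qlip}) allows us to iterate it.

Given $L\geq2$, $0<\kappa\leq R$ and $\eps\geq0$, let ${\cal V}_\eps$ be the set of all $v\in C^1(B_4)$ such that
\begin{itemize}
\item $\sigma_v(0)\leq1$, and $\sigma_v(y)\leq2\sigma_v(x)+L|x-y|$ for all $x,y\in B_4$;
\item $\|\Delta_pv+c\|_{L^\infty(B_4)}\leq\eps$ for some constant $c$ with $\kappa\leq|c|\leq R$.
\end{itemize}

\begin{Lem}\label{cover}
There are $\eps>0$ and $C$, depending only on $N,p,\beta,L,\kappa,R$, such that $\int_{B_1}\sigma_v^{-\beta}\leq C$ for all $v\in{\cal V}_\eps$.
\end{Lem}
{\bf Proof:} Fix $\theta\in(\beta,1)$. For $0<\tau\leq1/2$ put $Z(v):=\overline{B_1}\cap\{\sigma_v\leq\tau\}$. Let $J(v)$ be the largest number of points of $Z(v)$ with mutual distances at least $\tau$.

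Let $v\in{\cal V}_0$. The balls of radius $\tau/2$ around such points are disjoint and lie in $B_2\cap\{\sigma_v\leq(2+L)\tau\}$. Since $\sigma_v\leq2+4L$ in $B_4$, Lemma \ref{const} gives $J(v)\leq C\tau^{1-N}$, with $C$ independent of $v$ and $\tau$. Fix $\tau$ so small that
\begin{equation}\label{count}
J(v)\leq\tau^{\theta-N}
\end{equation}
for all $v\in{\cal V}_0$.

Then (\ref{count}) holds on ${\cal V}_\eps$ for some $\eps>0$. Otherwise there would be $v_n\in{\cal V}_{1/n}$, each with $\lfloor\tau^{\theta-N}\rfloor+1$ such points. By Remark \ref{known} (a), a subsequence of $v_n-v_n(0)$ would converge in $C^1_{loc}(B_4)$ to some $v\in{\cal V}_0$, and the points would converge too. Their limits would contradict (\ref{count}) for $v$.

Now let $v\in{\cal V}_\eps$. Taking a maximal family of such points, we cover $Z(v)$ by at most $\tau^{\theta-N}$ balls $B(x_j,\tau)$ with $x_j\in Z(v)$. The functions $v_j(y):=\tau^{-p'}v(x_j+\tau y)$ are defined on $B_4$ and satisfy
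$$
\sigma_{v_j}(y)=\tau^{-1}\sigma_v(x_j+\tau y),\qquad \Delta_pv_j(y)=(\Delta_pv)(x_j+\tau y).
$$
Hence $v_j\in{\cal V}_\eps$. It follows that the numbers
$$
b_k:=\sup_{v\in{\cal V}_\eps}|B_1\cap\{\sigma_v\leq\tau^k\}|,\qquad k\geq0,
$$
satisfy $b_{k+1}\leq\tau^{\theta-N}\tau^Nb_k$. So $b_k\leq\tau^{k\theta}|B_1|$. Since $\theta>\beta$,
$$
\int_{B_1}\sigma_v^{-\beta}\leq|B_1|+\sum_{k\geq0}\tau^{-(k+1)\beta}b_k\leq C . \eqno\square
$$

\noindent{\bf Proof of Proposition \ref{adm}:} Let $u_0:=K(h_0)$ and $R:=\|h_0\|_\infty+1$. Choose $\kappa\in(0,1)$ with $\max\{|h_0|,\sigma_{u_0}\}\geq2\kappa$ on $\oO$. Take $L$ from Lemma \ref{upper} and $\eps$ from Lemma \ref{cover}. Let $U$ be the open set of those $h\in L^\infty(\Omega)$ for which
$$
\|h-h_0\|_\infty<\min\{1,\eps/2\}\quad\mbox{and}\quad\|\sigma_{K(h)}-\sigma_{u_0}\|_\infty<\kappa .
$$
Choose $r_0\in(0,\kappa]$ such that $|h_0(x)-h_0(y)|\leq\eps/2$ whenever $|x-y|\leq4r_0$. Fix $h\in U$ and $u=K(h)$. The constants below do not depend on $h$.

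Suppose that $r\leq r_0$ and $B(x,5r)\subset\Omega$. We claim that
\begin{equation}\label{inner}
\int_{B(x,r/2)}\sigma_u^{-\beta}\leq Cr^{N-\beta}.
\end{equation}
This is clear if $\sigma_u>r$ on $B(x,r/2)$. Otherwise take $x'\in B(x,r/2)$ with $\sigma_u(x')\leq r$. Then $\sigma_{u_0}(x')<2\kappa$, so $|h_0(x')|\geq2\kappa$. Thus $y\mapsto r^{-p'}u(x'+ry)$ belongs to ${\cal V}_\eps$, with $c=h_0(x')$. Since $B(x,r/2)\subset B(x',r)$, Lemma \ref{cover} gives (\ref{inner}).

Let $d:=\dist(\cdot,\partial\Omega)$. By (\ref{inner}), there is $c_0\in(0,1/10]$ such that
\begin{equation}\label{inner2}
\int_{B(y,r)}\sigma_u^{-\beta}\leq Cr^{N-\beta}\ \ \mbox{ whenever } y\in\Omega \mbox{ and } r\leq c_0d(y).
\end{equation}
As $\partial\Omega$ is a compact smooth hypersurface and $\beta<1$, we also have
\begin{equation}\label{dist}
\int_{B(x,r)}d^{-\beta}\leq Cr^{N-\beta}\ \ \mbox{ for all } x\in\R^N,\ r>0 .
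\end{equation}
We deduce that, for every ball $B=B(x,r)$,
\begin{equation}\label{all}
\int_{B\cap\Omega}\sigma_u^{-\beta}\leq Cr^{N-\beta}.
\end{equation}
If $c_0d(y)\geq2r$ for some $y\in B\cap\Omega$, this follows from (\ref{inner2}). Otherwise, by the Vitali lemma, $B\cap\Omega$ is covered by balls $B(y_j,c_0d(y_j))$ with $y_j\in B\cap\Omega$ such that the five times smaller concentric balls are disjoint. The smaller balls lie in $B(x,2r)$, and $d\leq2d(y_j)$ on the $j$-th of them. By (\ref{inner2}), the integral in (\ref{all}) is at most
$$
C\sum_jd(y_j)^{N-\beta}\leq C\int_{B(x,2r)}d^{-\beta},
$$
and (\ref{dist}) applies.

Finally, define
$$
\delta_u(x):=\min_{y\in\oO}\big(\sigma_u(y)+|x-y|\big),\qquad x\in\R^N .
$$
This function is $1$-Lipschitz. By (\ref{qlip}), $\delta_u\leq\sigma_u\leq L\delta_u$ on $\oO$, and clearly $\delta_u\geq d$ outside $\Omega$. So (\ref{dist}) and (\ref{all}) give $({\cal A}_1)$ for $\delta_u$. If $u_1=K(h_1)$ and $u_2=K(h_2)$ with $h_1,h_2\in U$, then $\delta:=\max\{\delta_{u_1},\delta_{u_2}\}$ also satisfies $({\cal A}_1)$. Condition $({\cal A}_2)$ for $A[u_1,u_2]$ follows from (\ref{ell}). \hfill $\square$

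\section{Linearization of elliptic problems with $p$-Laplacian}

The two preceding sections give the sufficiency of regularity in Theorem \ref{main}. For its necessity we create a dead core by a small absorption term, a classical device (see \cite{Diaz}).

\begin{Lem}\label{dead}
Let $h\in X$ and suppose that $u=K(h)$ is not regular. For each $\eps>0$ there is $\tilde h\in X$ such that $\|\tilde h-h\|_\infty\leq2\eps$ and $K(\tilde h)$ is constant on some ball in $\Omega$.
\end{Lem}
{\bf Proof:} Take $x_0\in\oO$ with $h(x_0)=\sigma_u(x_0)=0$ and put $c:=u(x_0)$. By Lemma \ref{upper} (ii), $u(x)-c=o(|x-x_0|^{p'})$. For small $r>0$ choose a ball $B(y,3r)\subset\Omega$ with $|y-x_0|\leq3r$, and define $\omega>0$ by
$$
(N+p-2)(6\omega)^{p-1}=\eps r^p .
$$
As $\omega$ is a fixed multiple of $r^{p'}$, we can take $r$ so small that $|u-c|\leq\omega$ and $|h|\leq\eps$ on $B(y,3r)$. Let $\chi$ be continuous and supported in this ball, with $0\leq\chi\leq1$ and $\chi=1$ on $B(y,2r)$. Put $b(s):=\mathrm{sgn}(s)\min\{1,|s|/\omega\}^{(p-2)/2}$. Schauder's theorem gives $\tilde u\in X$ with
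$$
\tilde u=K(\tilde h),\qquad\tilde h:=h-\chi\,\big(h+\eps b(\tilde u-c)\big).
$$
Clearly $\tilde h\in X$ and $\|\tilde h-h\|_\infty\leq2\eps$.

Where $\chi\neq0$ and $\tilde u>u+2\omega$, we have $b(\tilde u-c)=1$, and so $\tilde h\leq h$. Testing the difference of the two equations with $(\tilde u-u-2\omega)_+$ gives $\tilde u\leq u+2\omega$. In the same way $\tilde u\geq u-2\omega$. Thus in $B(y,2r)$ we have $|\tilde u-c|\leq3\omega$ and $\Delta_p\tilde u=\eps b(\tilde u-c)$.

On this ball put $t:=(|x-y|/r-1)_+\in[0,1]$ and $\psi:=3\omega t^2$. Then $\psi=3\omega$ on $\partial B(y,2r)$ and
$$
\Delta_p\psi=\Big(\frac{6\omega}{r}\Big)^{p-1}\Big(\frac{(p-1)t^{p-2}}{r}+\frac{(N-1)t^{p-1}}{|x-y|}\Big)\leq\eps t^{p-2}\leq\eps b(\psi).
$$
Since $b$ is odd and nondecreasing, the weak comparison principle gives $|\tilde u-c|\leq\psi$. So $\tilde u=c$ on $B(y,r)$. \hfill $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{main}:} Assume (i), and take the neighborhood $U$ of $h$ from Proposition \ref{adm}. For $h_1,h_2\in U$ put $A:=A[K(h_1),K(h_2)]$ and $G(h_1,h_2):=G_A$. The function $z=K(h_2)-K(h_1)$ lies in $H_A$, and by (\ref{mean}) it solves $-\dv(A\nabla z)=h_2-h_1$. By Theorem \ref{linear} (i),
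$$
K(h_2)-K(h_1)=G(h_1,h_2)(h_2-h_1).
$$
The field $A$ depends continuously on $(h_1,h_2)$ in the uniform norm, by Remark \ref{known} (a). So Theorem \ref{linear} (iii) shows that $G$ is continuous on $U\times U$ in the operator norm. Hence $K$ is Fr\'echet differentiable on $U$, with the continuous derivative $K'(h_1)=G(h_1,h_1)$. This proves (ii). Since $A[u,u]=Da(\nabla u)$, the last sentence of the theorem follows from Lemma \ref{spaces} and Theorem \ref{linear}.

Obviously (ii) implies (iii). Suppose that (i) fails. Take $\tilde h$ from Lemma \ref{dead}, as close to $h$ as we like, and a nonzero $\phi\in C_c^\infty$ supported in the ball where $K(\tilde h)$ is constant. Then $\Delta_p\phi\in X$ and
$$
K(\tilde h-t^{p-1}\Delta_p\phi)=K(\tilde h)+t\phi\ \ \mbox{ for } t>0 .
$$
Since $p-1>1$, letting $t\to0$ shows that (iii) fails. \hfill $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{systems}:} The maps $(v,\lambda)\mapsto f_i(\cdot,v,\lambda)$ are of class $C^1$ from $X^k\times\R$ to $X$. By Theorem \ref{main}, the compact map $T$ is of class $C^1$ near $(u,\lambda_0)$, the operator $D_vT(u,\lambda_0)$ is compact, and its fixed vectors are exactly the solutions of the linearized system. Thus nondegeneracy means that $I-D_vT(u,\lambda_0)$ is invertible. It remains to apply the implicit function theorem and the Leray--Schauder index formula (see \cite{Deim}). \hfill $\square$

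\begin{Rem}\label{eigen}{\em
We recall some facts about the principal eigenvalue
$$
\mu(V)=\min\Big\{\int_\Omega\big(|\nabla v|^p-V|v|^p\big)\ \Big|\ v\in W^{1,p}_0(\Omega),\ \|v\|_p=1\Big\},\qquad V\in L^\infty(\Omega).
$$
It is concave and $1$-Lipschitz in $V$, and $\mu(0)>0$. The minimizers are multiples of one positive function $\varphi_V$ \cite{CQ}.

Suppose that $v\neq0$ and $v=K(Vv_+^{p-1}+\tau)$ with a constant $\tau\geq0$. Testing with $(-v)_+$ shows that $v\geq0$. By the strong maximum principle and Hopf's lemma \cite{Vaz}, $v>0$ in $\Omega$ and $\nabla v\neq0$ on $\partial\Omega$. Picone's inequality \cite{AH} gives $\mu(V)\geq0$. If $\tau=0$, then testing with $v$ shows that $\mu(V)=0$ and that $v$ is a multiple of $\varphi_V$. In particular, a solution of (\ref{Pm}) is regular if its right-hand side is positive in $\Omega$, and $\varphi_V$ is regular if $V$ is constant.}
\end{Rem}

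\begin{Lem}\label{simple}
Let $V\in X$ and let $\varphi=\varphi_V$ be regular. Put $c:=(p-1)(\mu(V)+V)\varphi^{p-2}$. If $z\in H_\varphi\cap X$ and $\ell\in\R$ satisfy
$$
-\dv\big(Da(\nabla\varphi)\nabla z\big)=cz+\ell\varphi^{p-1},\qquad\int_\Omega z=0,
$$
then $z=0$ and $\ell=0$.
\end{Lem}
{\bf Proof:} Put $A:=Da(\nabla\varphi)$. Since $Da(\xi)\xi=(p-1)a(\xi)$, we have $-\dv(A\nabla\varphi)=c\varphi$. By Theorem \ref{main}, $C_c^\infty(\Omega)$ is dense in $H_\varphi$. So we may test this equation with $z$, and the equation for $z$ with $\varphi$. Subtracting, we get $\ell\int\varphi^p=0$, i.e.\ $\ell=0$.

For $y\in C_c^\infty(\Omega)$, testing the equation for $\varphi$ with $y^2/\varphi$ gives
$$
\int_\Omega\big(A\nabla y\cdot\nabla y-cy^2\big)=\int_\Omega\varphi^2A\nabla(y/\varphi)\cdot\nabla(y/\varphi).
$$
Let $y\to z$ in $H_\varphi$. The left-hand side tends to $0$, by Lemma \ref{spaces} (ii) and the equation for $z$. As $A$ is positive definite a.e., Fatou's lemma gives $\nabla(z/\varphi)=0$ a.e. Since $z/\varphi\in W^{1,1}_{loc}(\Omega)$, this quotient is constant. The constant is zero because $\int_\Omega z=0$. \hfill $\square$

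\medskip
The next lemma is the Leray--Schauder counterpart of the index formula in \cite[Section 4]{CM}.

\begin{Lem}\label{degree}
Let $V\in X$, $\mu(V)\neq0$ and $T(v):=K(Vv_+^{p-1})$. Then $0$ is the only fixed point of $T$ in $X$. Its index is $1$ if $\mu(V)>0$, and $0$ if $\mu(V)<0$.
\end{Lem}
{\bf Proof:} We use Remark \ref{eigen}, which gives the first assertion at once. If $\mu(V)>0$, then $\mu(\tau V)>0$ for $\tau\in[0,1]$ by concavity. So the maps $v\mapsto K(\tau Vv_+^{p-1})$ join $T$ to the zero map without nonzero fixed points. If $\mu(V)<0$, the maps $v\mapsto K(Vv_+^{p-1}+\tau)$ with $\tau\in(0,1]$ have no fixed points at all. \hfill $\square$

\medskip
\noindent{\bf Proof of Theorem \ref{positive}:} For $t\in[0,\infty]$ put $F_t(x,s):=\rho(x,ts)s^{p-1}$ if $s>0$, and $F_t(x,s):=0$ if $s\leq0$. By (\ref{f1}), (\ref{f2}) and $p>2$, both $F_t$ and $\partial_sF_t$ are continuous in $(x,s,t)\in\oO\times\R\times[0,\infty]$. The derivative $\partial_tF_t$ is continuous for $0<t<\infty$. Define
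$$
T_{m,t}(v):=K\big(mv_+^{p-1}+F_t(\cdot,v)\big),\qquad v,m\in X .
$$
By homogeneity and Remark \ref{eigen}, for $0<t<\infty$ a function $v\neq0$ is a fixed point of $T_{m,t}$ if and only if $tv$ solves (\ref{Pm}).

(i) Let $X_1:=\{v\in X\mid\int_\Omega v=1\}$ and consider
$$
\Phi:\R\times X_1\times[0,\infty]\to X,\qquad\Phi(\lambda,v,t):=v-T_{\lambda,t}(v).
$$
We first show that the zero set of $\Phi$ is compact. At a zero, $v>0$ in $\Omega$ and $\lambda=\mu(\rho(\cdot,tv))$, so $\lambda$ is bounded. By Remark \ref{known} (a), $v/\|v\|_\infty$ is bounded in $C^1(\oO)$. Being nonnegative with maximum $1$, this function has integral bounded away from zero. So $v$ is bounded in $C^1(\oO)$, and compactness follows.

For $t=0$ the only zero is $(\mu(\rho_0),\varphi_{\rho_0},0)$. By Theorem \ref{main}, near this point the derivative $D_{(\lambda,v)}\Phi$ exists and is continuous, and $\Phi$ is of class $C^1$ where $t>0$. The derivative $D_{(\lambda,v)}\Phi$ is a compact perturbation of the map $(\ell,z)\mapsto z$ from $\R\times\{z\in X\mid\int_\Omega z=0\}$ to $X$. It is therefore a Fredholm operator of index $0$. At the given point it is injective by Lemma \ref{simple}, hence invertible. The implicit function theorem gives a locally unique branch $(\lambda(t),v(t))$, continuous at $t=0$ and of class $C^1$ for small $t>0$. By compactness, all zeros with small $t$ lie on this branch. Put $u(t):=tv(t)$. The argument at $t=\infty$ is the same.

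(ii) Put $\Psi(u,m):=u-T_{m,1}(u)$, and let $O$ be the open set of all $(u,m)\in X\times X$ for which $T_{m,1}(u)$ is regular. The zeros of $\Psi$ in $O$ are exactly the regular solutions of (\ref{Pm}). By Theorem \ref{main}, $\Psi$ is of class $C^1$ on $O$. At a zero we have
$$
D_u\Psi\,z=z-G(cz),\qquad D_m\Psi\,n=-G(nu^{p-1}),
$$
where $c\in X$ and $G:=G_A$ with $A=Da(\nabla u)$. Thus $D_u\Psi$ is a Fredholm operator of index $0$, and so the range of $D\Psi$ is closed.

Let $\xi\in X^*$ vanish on this range. Since $u>0$ in $\Omega$, we have $\xi(Gg)=0$ for all $g\in C_c(\Omega)$. By Theorem \ref{linear} (iii), the same holds for all $g\in X$. Then $\xi(z)=\xi(G(cz))=0$ for every $z\in X$. Hence $D\Psi$ is onto.

The space $X$ is separable, and in index $0$ the Sard--Smale theorem requires only $C^1$ smoothness (\cite{Smale}, see also \cite[Chapter 5]{Henry}). So for a residual set of $m$, the operator $D_u\Psi$ is invertible at every zero of $\Psi(\cdot,m)$ in $O$. In other words, all regular solutions are nondegenerate. Adding a constant to $m$ shifts $\mu(m+\rho_0)$ and $\mu(m+\rho_\infty)$. Hence both numbers are nonzero on an open dense set of $m$, and we intersect the residual set with it.

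Fix $m$ in the intersection and assume that all solutions of (\ref{Pm}) are regular. By Lemma \ref{degree} and compactness, there is $\eps\in(0,1)$ such that $T_{m,t}$ has no fixed point of norm $1$ for $t\in[0,\eps]\cup[1/\eps,\infty]$. Thus all solutions satisfy $\eps<\|u\|_\infty<1/\eps$, and they form a compact set. Each of them is isolated and has index $\pm1$, since $D_u\Psi$ is invertible there. So their number is finite.

By scaling, the degree of $\Psi(\cdot,m)$ on the ball of radius $t$ equals the degree of $I-T_{m,t}$ on the unit ball. By additivity and homotopy invariance, the sum of the indices of all solutions is therefore
$$
\mathrm{ind}(T_{m,\infty},0)-\mathrm{ind}(T_{m,0},0).
$$
By Lemma \ref{degree}, this number is $\pm1$ if $\mu(m+\rho_0)$ and $\mu(m+\rho_\infty)$ have opposite signs, and $0$ otherwise. It has the same parity as the number of solutions. \hfill $\square$

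\end{document}
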